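\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\rk}{rk}

\title[Positivity and integrality of Hurwitz polynomials]{Positivity of Hurwitz polynomials, binomial coefficients, and Todd denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

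\begin{abstract}
Up to an explicit factor, the Hurwitz numbers of genus $g$ with $n$ poles are the values of a polynomial whose homogeneous components alternate in sign. We prove that for $2g-2+n\ge2$ this polynomial is a non-negative combination of products of binomial coefficients, and we determine which products occur. The same holds for all orbifold Hurwitz numbers. Then, for ordinary Hurwitz numbers and $n\ge3$, we prove that the least common denominator of this expansion is the denominator of the Todd polynomial of degree $2g$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hurwitz number $h^\circ_{g,\mu}$ counts meromorphic functions on connected curves of genus $g$ with labeled poles of orders $\mu_1,\dots,\mu_n$ and $b=2g-2+n+|\mu|$ prescribed simple critical values. Write
\begin{equation}\label{defP}
h^\circ_{g,\mu}=b!\,\prod_{i=1}^n\frac{\mu_i^{\mu_i}}{\mu_i!}\;P_{g,n}(\mu).
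\end{equation}
Goulden, Jackson and Vainshtein~\cite{GJV} conjectured that $P_{g,n}$ is a polynomial for $2g-2+n>0$. This follows from the ELSV formula~\cite{ELSV},
\begin{equation}\label{elsv}
P_{g,n}(\mu)=\int_{\oM_{g,n}}\frac{1-\lambda_1+\dots+(-1)^g\lambda_g}{\prod_{i=1}^n(1-\mu_i\psi_i)}.
\end{equation}
Dunin-Barkowski, Kazarian, Orantin, Shadrin and Spitz~\cite[Theorem 2.1]{DKOSS} proved the polynomiality directly, and deduced from it the Bouchard-Mari\~no recursion and~\eqref{elsv}.

We recall what has been done since. Analogues of the polynomiality theorem are known for orbifold Hurwitz numbers~\cite{JPT,DLPS}, completed cycles~\cite{KLPS}, double Hurwitz numbers~\cite{BDKLM}, weighted Hurwitz numbers~\cite{BDKS,ABDKS}, and leaky Hurwitz numbers~\cite{WY}. Less is known about the polynomials themselves. For instance,
\[
P_{2,1}(\mu)=\mu^2(\mu-1)(5\mu-7)/5760
\]
has coefficients of both signs, whether it is expanded in $\mu$ or in $\mu-1$. The expansions in elementary symmetric functions studied in~\cite{GJV,EL} also have mixed signs, and the choice of a natural basis was left open in~\cite{GJV}. On the arithmetic side, Holmes~\cite{Hol} recently identified the common denominators of Hodge integrals with Minkowski numbers. By~\eqref{elsv}, this controls the coefficients of $P_{g,n}$ in the monomial basis.

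Two questions remain. The first is whether polynomiality has a form without cancellations, as one would hope for a counting problem. The second is to find the exact denominator of the \emph{values} of $P_{g,n}$, that is, to say how much of the factor in~\eqref{defP} always divides a Hurwitz number.

One expansion answers both. For $g\ge1$ and $n\ge3$ we prove that
\begin{equation}\label{main}
P_{g,n}(\mu)=\frac1{T_g}\sum_{\substack{k\in\Z_{\ge0}^n\\ 2\le|k|\le3g-3+n}}a_{g,k}\prod_{i=1}^n\binom{\mu_i}{k_i},
\qquad T_g:=\prod_{p\text{ prime}}p^{\lfloor 2g/(p-1)\rfloor},
\end{equation}
where the $a_{g,k}$ are \emph{positive integers with greatest common divisor $1$}. The numbers $T_g=12,720,60480,\dots$ are the denominators of the Todd polynomials of degree $2g$. For example,
\[
12P_{1,3}=\sum_{i<j}\mu_i\mu_j+2\sum_i\binom{\mu_i}2+\mu_1\mu_2\mu_3+2\sum_{i\ne j}\binom{\mu_i}2\mu_j+3\sum_i\binom{\mu_i}3 .
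\]
The positivity holds whenever $2g-2+n\ge2$, and it holds for all orbifold Hurwitz numbers as well. The remaining ordinary polynomials are $P_{0,3}=1$ and $P_{1,1}=(\mu-1)/24$.

In terms of finite differences, polynomiality says that the mixed differences of the normalized Hurwitz numbers vanish in high order. Those of order $3g-3+n$ are, up to factorials, intersection numbers of $\psi$-classes, a fact used by Kazarian and Lando~\cite{KL}. Formula~\eqref{main} gives the sign of the differences of every order. To our knowledge this is new.

The paper is arranged as follows. In Section~\ref{sec:pos} we prove the positivity. We start from the ELSV formula and its orbifold version~\cite{JPT}, and write each coefficient as an intersection number of nef classes on an effective cycle. The bundle of principal parts, and the removal of excess components by counting critical values, are ideas of~\cite{ELSV}. For other inequalities derived from the positivity of tautological classes see~\cite{LX}. In Section~\ref{sec:rec} we derive a recursion in the number of poles, based on the Toda structure found by Okounkov~\cite{Ok} and Takasaki~\cite{Tak}. In Section~\ref{sec:int} we use it to find the denominator.

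We do not treat completed cycles or general weights, and we find the denominator only for ordinary Hurwitz numbers. We also do not know a combinatorial model for the integers $a_{g,k}$.

\section{Positivity of the Hurwitz polynomials}\label{sec:pos}

Fix $r\ge1$, $n\ge1$, and let $|\mu|$ be divisible by $r$. The orbifold Hurwitz number $h^{\circ,r}_{g,\mu}$ is defined like $h^\circ_{g,\mu}$, except that all zeros have order $r$ and there are $b=2g-2+n+|\mu|/r$ simple critical values in $\C^*$. Write $\mu_i=r(\nu_i+\rho_i)$ with $\nu_i\in\Z_{\ge0}$ and $0\le\rho_i<1$. Note that $|\rho|$ is an integer. For $2g-2+n>0$ and fixed $\rho$ we have
\[
h^{\circ,r}_{g,\mu}=b!\,\prod_{i=1}^n\frac{\mu_i^{\nu_i}}{\nu_i!}\;P^{r,\rho}_{g,n}(\nu)
\]
with a polynomial $P^{r,\rho}_{g,n}$, see Theorem~\ref{ThJPT} below. For $r=1$ it is $P_{g,n}$. This section is devoted to the following statement.

\begin{theorem}\label{ThPos}
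Let $2g-2+n\ge2$, and write
\[
P^{r,\rho}_{g,n}(\nu)=\sum_{k\in\Z_{\ge0}^n}c_k\prod_{i=1}^n\binom{\nu_i}{k_i}.
\]
Then $c_k>0$ if
\begin{equation}\label{supp}
|k|\le3g-3+n\qquad\text{and}\qquad r(|k|+|\rho|)\ge\min(2,g+1),
\end{equation}
and $c_k=0$ otherwise.
\end{theorem}

\subsection{Admissible covers and $\psi$-classes}

Here we collect the results that we use. Let $D\to C$ be an admissible $\Z_r$-cover of a stable curve $(C,x_1,\dots,x_n)$ of genus $g$. The curve $D$ may be disconnected.

\begin{definition}
An \emph{eigenfunction} is a rational function $f$ on $D$ which the generator of $\Z_r$ multiplies by $e^{2\pi i/r}$. Then $f^r$ is a function on $C$. The \emph{order} of $f$ at a point of $C$ is the order of $f^r$ divided by $r$.
\end{definition}

Let $\cM$ be the stack of admissible covers for which the orders of eigenfunctions at $x_i$ lie in $-\rho_i+\Z$. It is a smooth proper Deligne-Mumford stack of dimension $3g-3+n$, and its coarse space is finite over that of $\oM_{g,n}$. The classes $\psi_i$ are pulled back from $\oM_{g,n}$.

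Let $\F$ be the vector bundle on $\cM$ whose fiber is the $e^{2\pi i/r}$-eigenspace of $H^1(D,\mathcal O_D)$. Let $\delta$ be the dimension of the same eigenspace of $H^0(D,\mathcal O_D)$. It is locally constant, equal to $1$ for trivial covers and to $0$ otherwise. On a smooth curve the regular eigenfunctions form a line bundle of degree $|\rho|-n_+$, where $n_+=\#\{i:\rho_i>0\}$. Hence
\begin{equation}\label{rkF}
\rk\F=g-1+\delta+n_+-|\rho|.
\end{equation}
For $r=1$ we have $D=C$ and $\delta=1$, and $\F$ is dual to the Hodge bundle.

\begin{theorem}[Johnson-Pandharipande-Tseng, {\cite[Theorem 1]{JPT}}]\label{ThJPT}
For $2g-2+n>0$,
\[
P^{r,\rho}_{g,n}(\nu)=r^{2g-2+n+|\rho|}\int_{\cM}\frac{c(\F)}{\prod_{i=1}^n\bigl(1-(\nu_i+\rho_i)\psi_i\bigr)}.
\]
\end{theorem}

We have rescaled the integrand of~\cite{JPT} using homogeneity. For $r=1$ this is~\eqref{elsv}.

\begin{theorem}[Keel, {\cite[Theorem 0.4]{Keel}}]\label{ThKeel}
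For $2g-2+n\ge2$ the class $\psi_i$ is nef on $\oM_{g,n}$. It is big on every irreducible subvariety that is not contained in the boundary.
\end{theorem}

We use intersection theory with rational coefficients~\cite{Ful,Vis}. All our proper stacks have projective coarse spaces. Recall that on an irreducible projective variety a top-degree product of nef classes is non-negative, and it is positive if the classes are also big~\cite[Sections 1.4 and 1.6]{Laz}.

\subsection{Principal parts}

Fix $k$. Let $V_i$ be the bundle on $\cM$ of principal parts of eigenfunctions at $x_i$ with a pole of order at most $k_i+\rho_i$, and put $V=\bigoplus_iV_i$. The order of the pole defines a filtration of $V_i$. Its graded pieces are line bundles with first Chern classes
\begin{equation}\label{roots}
-(j+\rho_i)\psi_i,\qquad 0\le j\le k_i,\quad j+\rho_i>0.
\end{equation}
In particular, $\rk V=|k|+n_+$.

For a nilpotent $\psi$, Newton's interpolation formula reads
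\[
\frac1{1-(\nu+\rho)\psi}=\sum_{l\ge0}\binom\nu l\frac{l!\,\psi^l}{\prod_{j=0}^l\bigl(1-(j+\rho)\psi\bigr)}.
\]
By~\eqref{roots}, the denominators are the total Chern classes of the bundles of principal parts. So, with $\psi^k=\prod_i\psi_i^{k_i}$, Theorem~\ref{ThJPT} gives
\begin{equation}\label{ck}
c_k=r^{2g-2+n+|\rho|}\prod_{i=1}^nk_i!\;\int_{\cM}\psi^k\,\frac{c(\F)}{c(V)}.
\end{equation}
If $V=0$, then $k=0$ and $\rho=0$, and the integral vanishes since $\rk\F\le g<3g-3+n$. From now on $V\neq0$. We consider one connected component of $\cM$ at a time, keep the notation $\cM$ for it, and denote by $J$ its contribution to the integral in~\eqref{ck}.

\begin{notation}
Let $\PP(V)$ be the bundle of lines in $V$, let $\xi=c_1(\mathcal O(1))$, and set
\[
N:=2g-3+n+|\rho|-\delta\ge0.
\]
\end{notation}

By~\eqref{roots}, the dual of $V$ is an iterated extension of nef line bundles. It is therefore nef~\cite[Theorem 6.2.12]{Laz}, which means that $\xi$ is nef.

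By~\eqref{rkF} we have $\dim\PP(V)-\rk\F=N+|k|$. The powers of $\xi$ push forward to the components of $1/c(V)$, so
\begin{equation}\label{J}
J=\int_{\PP(V)}c_{\rm top}\bigl(\F\otimes\mathcal O(1)\bigr)\,\psi^k\,\xi^N.
\end{equation}
The connecting homomorphism $V\to\F$ of the Mittag-Leffler problem gives a section of $\F\otimes\mathcal O(1)$. Let $\cZ\subset\PP(V)$ be its zero locus. A point of $\cZ$ is a cover together with an eigenfunction $f$ that has at least one pole, is regular away from the $x_i$, and has a pole of order at most $k_i+\rho_i$ at $x_i$. The function is defined up to scaling and, if $\delta=1$, up to an additive constant.

\subsection{Boundary contributions}

Over singular curves $\cZ$ can have excess dimension. In this subsection we show that this does not affect~\eqref{J}.

\begin{proposition}\label{Prbd}
Let $T\subset\cZ$ be an integral closed substack.
\begin{enumerate}
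\item If the general curve of $T$ is smooth, then $\dim T\le N+|k|$.
\item If it is singular and $\dim T=N+|k|$, then $\int_T\psi^k\xi^N=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be the curve at a general point of $T$. Let $C_v$ be the components of its normalization, of genus $g_v$ and with $n_v$ special points (markings and branches of nodes). Call $v$ \emph{active} if $f$ has a pole on $C_v$. Let $I$ be the set of markings on the active components, and put $|k_I|=\sum_{i\in I}k_i$.

Normalize the nodes and discard the inactive components. After a finite cover of $T$, this defines a morphism to the bundle $\PP(\bigoplus_{i\in I}V_i)$ over a product of spaces of admissible covers, one for each active $v$. It is defined everywhere, because the principal parts at $x_i$, $i\notin I$, vanish identically on $T$. The classes $\xi$ and $\psi_i$, $i\in I$, are pulled back under this morphism. Let $T'$ be its image. We claim that
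\begin{equation}\label{claim}
\dim T'\le N+|k_I|,\quad\text{with strict inequality if $C$ is singular.}
\end{equation}
This implies both assertions. In the first case $T'=T$. In the second case the factor $\xi^N\prod_{i\in I}\psi_i^{k_i}$ of the integrand is pulled back from a space whose dimension is less than its degree.

To prove~\eqref{claim}, consider the function $\varphi=f^r$ on an active component $C_v$. It is not constant, and its degree is at most $r\sum_{x_i\in C_v}(k_i+\rho_i)$. Let $z_v$ be the number of its zeros outside the special points. Each of them has order at least $r$, so
\begin{equation}\label{zeros}
z_v\le\sum_{x_i\in C_v}(k_i+\rho_i),
\end{equation}
and the inequality is strict if $\varphi$ vanishes at a special point.

Suppose that $n_v'$ of the special points are zeros or poles of $\varphi$. The form $d\varphi/\varphi$ has $z_v+n_v'$ simple poles. Hence $\varphi$ has at most $2g_v-2+z_v+n_v'$ critical points with values in $\C^*$. The other $n_v-n_v'$ special points also have values in $\C^*$. Let $\Lambda\subset\C^*$ be the set of all these values, taken over all active components. The positive numbers $2g_v-2+n_v$, summed over all $v$, give $2g-2+n$. Therefore
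\begin{align*}
|\Lambda|&\le\sum_{v\text{ active}}(2g_v-2+n_v+z_v)\\
&\le2g-2+n+|k_I|+|\rho|=N+|k_I|+1+\delta.
\end{align*}

Let $C$ be singular. If some component is inactive, the second inequality is strict. Otherwise take any node. The function $\varphi$ has the same value on its two branches. If this value is non-zero, we have counted it twice, and the first inequality is strict. If it is zero, then~\eqref{zeros} is strict. In all cases $|\Lambda|\le N+|k_I|+\delta$.

The maps $\varphi\colon C_v\to\PP^1$ have bounded degree, and all their critical and special points lie over $\Lambda\cup\{0,\infty\}$. By the Riemann existence theorem, $\Lambda$ determines these maps and their special points up to finitely many choices. The cover of $C_v$ and the function $f$ are then recovered by extracting the $r$-th root of $\varphi$. Thus the collections of active components equipped with $f$ form a family of dimension at most $\max|\Lambda|$. Here $f$ runs over all functions representing general points of $T$. Scaling $f$ and adding constants give $1+\delta$ parameters that do not change the point of $T'$. This proves~\eqref{claim}.
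\end{proof}

\subsection{Positivity}

We can now complete the argument.

\begin{proof}[Proof of Theorem~\ref{ThPos}]
Let $\cZ^\circ$ be the part of $\cZ$ over smooth curves. By Proposition~\ref{Prbd}(1), it is empty or of the expected pure dimension $N+|k|$. The top Chern class in~\eqref{J} is represented by a cycle on $\cZ$ that restricts to the fundamental cycle of $\cZ^\circ$~\cite[Section 14.1]{Ful}. By Proposition~\ref{Prbd}(2), the part of this cycle over the boundary contributes zero, whatever its signs are. Hence
\begin{equation}\label{effective}
J=\sum_Wm_W\int_W\psi^k\xi^N,\qquad m_W>0,
\end{equation}
where $W$ runs over the closures of the irreducible components of $\cZ^\circ$. All the classes are nef, so every term is non-negative.

If $|k|>3g-3+n$, then $\psi^k=0$. If the second condition in~\eqref{supp} fails, then $\cZ^\circ$ is empty, since $\varphi$ would have degree less than $\min(2,g+1)$. In both cases $c_k=0$.

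Assume~\eqref{supp}. There is a function $\varphi$ on a smooth connected curve of genus $g$ whose zeros have order $r$ and whose pole orders are the non-zero numbers among $r(k_i+\rho_i)$. To construct its monodromy, join the cycles of one profile into a single cycle by transpositions, cut this cycle into the other profile, and append $g$ pairs of equal transpositions. Place the remaining markings anywhere else and extract the $r$-th root of $\varphi$. This shows that $\cZ^\circ$ is non-empty for some component of $\cM$. It remains to prove that the terms of~\eqref{effective} are positive.

Let $B$ be the image of $W$ in $\oM_{g,n}$, and let $\beta=\dim B$. On a smooth curve the eigenfunctions with the allowed poles are the sections of a line bundle of degree $|k|+|\rho|$. By the Riemann-Roch theorem and~\eqref{supp}, their space has dimension at most
\[
\max\bigl(g,\ |k|+|\rho|-g+1\bigr)\le2g-2+n+|\rho|=N+1+\delta.
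\]
So the general fiber of $W\to B$ has dimension at most $N$, that is, $\beta\ge|k|$.

Choose $i$ such that the general function in $W$ has a pole at $x_i$, and let $\alpha>0$ be its order. The leading coefficient at this pole is a non-zero map, on $W$, from $\mathcal O(-1)$ to a line bundle of class $-\alpha\psi_i$. Thus $\xi-\alpha\psi_i$ is effective on $W$. Replacing $\xi$ by $\alpha\psi_i$, one factor at a time, we obtain
\[
\int_W\psi^k\xi^N\ \ge\ \alpha^{\beta-|k|}\int_W\psi^k\,\psi_i^{\beta-|k|}\,\xi^{\dim W-\beta}.
\]
Since $\xi$ is ample on the fibers of $W\to B$, the right hand side is a positive multiple of $\int_B\psi^k\psi_i^{\beta-|k|}$. This number is positive by Theorem~\ref{ThKeel}.
\end{proof}

\subsection{The Bouchard-Mari\~no polynomials}

Let $r=1$ and $H^\circ_{g,n}=\sum_\mu h^\circ_{g,\mu}\,x_1^{\mu_1}\cdots x_n^{\mu_n}/b!$. On the Lambert curve $x=ye^{-y}$ put
\[
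\tau=\frac y{1-y}=\sum_{m\ge1}\frac{m^m}{m!}x^m.
\]
In terms of the coordinate $t$ of~\cite{DKOSS}, $\tau=-1-t$.

\begin{corollary}
For $2g-2+n>0$, the polynomials $H^\circ_{g,n}$ and $W_{g,n}=\prod_i(x_i\partial_{x_i})H^\circ_{g,n}$ have non-negative coefficients in $\tau_1,\dots,\tau_n$.
\end{corollary}

\begin{proof}
We have $x\partial_x=\tau(1+\tau)^2\partial_\tau$, so
\[
(x\partial_x-j)\,\tau^m=(m-j)\tau^m+2m\tau^{m+1}+m\tau^{m+2}.
\]
Thus $x\partial_x-j$ maps $\tau^j\Q_{\ge0}[\tau]$ to $\tau^{j+1}\Q_{\ge0}[\tau]$. It follows that $\sum_{m\ge1}\binom ml\frac{m^m}{m!}x^m=\binom{x\partial_x}{l}\tau$ lies in $\Q_{\ge0}[\tau]$, and we apply Theorem~\ref{ThPos}. The remaining cases are $H^\circ_{0,3}=\tau_1\tau_2\tau_3$ and $H^\circ_{1,1}=(2\tau^2+\tau^3)/24$.
\end{proof}

\section{A recursion in the number of poles}\label{sec:rec}

From now on $r=1$. This section provides the tool for the study of denominators.

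\begin{notation}
Put $S(a)=(e^{a/2}-e^{-a/2})/a$ and $\sigma(a)=(e^a-1)/a$, and let $\{t\}$ be the fractional part of $t$. Set
\[
Q(\mu)=|\mu|\sum_{g\ge0}P_{g,n}(\mu)\,u^{2g},
\]
where the unstable terms are also defined by~\eqref{defP}.
\end{notation}

\begin{proposition}\label{Prrec}
For $n\ge0$ and positive integers $m,\mu_1,\dots,\mu_n$ we have
\begin{multline}\label{rec}
Q(m,\mu)=e^{u\binom m2}\sum_\pi m^{|\pi|-1}\prod_{B\in\pi}|\mu_B|\,Q(\mu_B)\,\sigma(u|\mu_B|)\\
\times\int\exp\Bigl(-um\sum_{a=1}^{m-1}t_a+u\sum_{B\in\pi}|\mu_B|\,Y(s_B)\Bigr)\,dt\,ds.
\end{multline}
Here $\pi$ runs over the set partitions of $\{1,\dots,n\}$, all $t_a$ and $s_B$ run over $[0,1]$, and
\[
Y(s)=-s+\sum_{a=1}^{m-1}\bigl(\{t_a-s\}-t_a\bigr).
\]
\end{proposition}

The cases $n=0$ and $n=m=1$ give
\begin{equation}\label{small}
m\,Q(m)=S(um)^{m-1},\qquad Q(1,z)=S(uz)^{z+1}.
\end{equation}
The first is the one-part formula of~\cite{SSV}.

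\subsection{A bilinear identity}

Let $q=e^u$, and let $c(\lambda)$ be the sum of the contents of a partition $\lambda$. Consider
\[
Z(x;\mathbf p)=\sum_\lambda\frac{\dim\lambda}{|\lambda|!}\,q^{c(\lambda)}x^{|\lambda|}s_\lambda(\mathbf p),\qquad H=\log Z,
\]
where the Schur functions are written in the power sums $\mathbf p=(p_1,p_2,\dots)$. The character formula for Hurwitz numbers, see~\cite{Ok}, states that
\begin{equation}\label{char}
\frac{\partial^nH}{\partial p_{\mu_1}\cdots\partial p_{\mu_n}}\Big|_{\mathbf p=0}
=x^{|\mu|}u^{|\mu|+n-2}\prod_{i=1}^n\frac{\mu_i^{\mu_i}}{\mu_i!}\;\frac{Q(\mu)}{|\mu|}.
\end{equation}

Write $[y]=(y,y^2,\dots)$. The next lemma is a differential Fay identity of the Toda hierarchy of~\cite{Ok}. We include a direct proof.

\begin{lemma}
We have
\begin{equation}\label{fay}
\frac{\partial}{\partial x}\frac{Z(x;\mathbf p+[y]-[y'])}{Z(x;\mathbf p)}
=(y-y')\,\frac{Z(qx;\mathbf p+[y])\,Z(x/q;\mathbf p-[y'])}{Z(x;\mathbf p)^2}.
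\end{equation}
\end{lemma}

\begin{proof}
Let $E(x)=\sum_{l\ge0}q^{\binom l2}x^l/l!$. For $\mathbf y=(y_1,\dots,y_L)$ consider the Wronskian $\Omega(\mathbf y)=\det\bigl(\partial_x^{L-j}E(xy_i)\bigr)_{i,j=1}^L$. Expand it by the Cauchy-Binet formula, using
\[
\frac{\dim\lambda}{|\lambda|!}=\det\frac1{(\lambda_i-i+j)!},\qquad
\sum_{i=1}^L\binom{\lambda_i+L-i}2=c(\lambda)+(L-1)|\lambda|+\binom L3 .
\]
The result is
\[
\Omega(\mathbf y)=q^{\binom L3}\prod_{i<j}(y_i-y_j)\;Z\bigl(q^{L-1}x;[y_1]+\dots+[y_L]\bigr).
\]
Substitute this into Jacobi's identity for Wronskians,
\[
\Omega(y',\mathbf y)\,\partial_x\Omega(y,\mathbf y)-\Omega(y,\mathbf y)\,\partial_x\Omega(y',\mathbf y)=\Omega(\mathbf y)\,\Omega(y,y',\mathbf y),
\]
and rename $q^Lx$ as $x$. The powers of $q$ cancel, since $\binom L3+\binom{L+2}3=2\binom{L+1}3+L$. We get~\eqref{fay} for $\mathbf p=[y']+[y_1]+\dots+[y_L]$. As $L$ is arbitrary, it holds for all $\mathbf p$.
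\end{proof}

\subsection{An integral over a simplex}

We omit the argument $\mathbf p$ and put $U(x)=xZ(qx)Z(x/q)/Z(x)^2$. The following lemma is an integrated form of Takasaki's description~\cite{Tak} of the logarithm of the Lax operator.

\begin{lemma}
For $m\ge1$ we have
\begin{equation}\label{simplex}
m\,x\partial_x\frac{\partial H}{\partial p_m}=u^{m-1}\int\prod_{a=0}^{m-1}U(xq^{w_a})\;dw_1\cdots dw_{m-1},
\end{equation}
where $w_0=w_m=0$, and the domain is given by $w_{a+1}<w_a+1$ for $0\le a<m$.
\end{lemma}

\begin{proof}
Write
\[
\frac{Z(x;\mathbf p+[y])}{Z(x)}=\sum_jA_j(x)\,y^j,\qquad
\frac{Z(x;\mathbf p-[y])}{Z(x)}=\sum_jA^*_j(x)\,(-y)^j.
\]
Then $A_0=A^*_0=1$, and the other coefficients vanish at $x=0$. The cases $y'=0$, $y=0$ and $y'\to y$ of~\eqref{fay} give
\begin{gather*}
x\partial_xA_j(x)=U(x)A_{j-1}(qx),\qquad x\partial_xA^*_j(x)=U(x)A^*_{j-1}(x/q),\\
m\,x\partial_x\frac{\partial H}{\partial p_m}=U(x)\sum_{j=0}^{m-1}(-1)^{m-1-j}A_j(qx)\,A^*_{m-1-j}(x/q).
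\end{gather*}
The coefficients on both sides of~\eqref{simplex} are entire in $u$, so we may take $u>0$. On series in $x$ without constant term, the inverse of $x\partial_x$ is then $\phi\mapsto u\int_{-\infty}^0\phi(xq^w)\,dw$, coefficient by coefficient.

Iterating, we see that $U(x)A_j(qx)A^*_{m-1-j}(x/q)$ is the right hand side of~\eqref{simplex} with a different domain. In this domain the inequality $w_{a+1}<w_a+1$ holds for $a<j$, fails for $a>j$, and is not imposed for $a=j$. Let $\chi_j$ be the indicator of the set where the inequality holds exactly for $a<j$. Then the domain has indicator $\chi_j+\chi_{j+1}$, and the alternating sum telescopes to $\chi_m+(-1)^{m-1}\chi_0$. Finally, $\chi_0=0$ because $w_m=w_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prrec}]
The substitution $w_a=a-mt_a$ turns the domain in~\eqref{simplex} into $0<t_1<\dots<t_{m-1}<1$. Note that $\log U=\log x+H(qx)+H(x/q)-2H(x)$. Differentiate~\eqref{simplex} with respect to $p_{\mu_1},\dots,p_{\mu_n}$ at $\mathbf p=0$ and use~\eqref{char}. After cancelling the common factors we get
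\[
m\,Q(m,\mu)=(m-1)!\int q^{\sum_aw_a}\sum_\pi\prod_{B\in\pi}\Bigl(|\mu_B|\,Q(\mu_B)\,S(u|\mu_B|)^2\sum_{a=0}^{m-1}q^{|\mu_B|w_a}\Bigr)dt.
\]
Here $\sum_aw_a=\binom m2-m\sum_at_a$.

Put $t_0=0$ and $t_m=1$. On $(t_a,t_{a+1})$ we have $Y(s)=a-ms$, which decreases from $w_a$ to $w_{a+1}-1$. Therefore $m\int_0^1e^{cY(s)}ds=\sigma(-c)\sum_{a=0}^{m-1}e^{cw_a}$. Since $S(c)^2=\sigma(c)\sigma(-c)$, this gives
\[
S(c)^2\sum_{a=0}^{m-1}e^{cw_a}=m\,\sigma(c)\int_0^1e^{cY(s)}\,ds.
\]
Insert this with $c=u|\mu_B|$. The integrand is now symmetric in $t_1,\dots,t_{m-1}$, so $(m-1)!$ times the integral over the simplex is the integral over the cube.
\end{proof}

\section{Integrality of the Hurwitz polynomials}\label{sec:int}

In this section we determine the denominator in~\eqref{main}.

\begin{theorem}\label{ThInt}
For $g\ge1$ and $n\ge3$, the values of $T_gP_{g,n}$ on $\Z^n$ are integers with greatest common divisor $1$.
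\end{theorem}

The values of a polynomial on $\Z^n$, its values on $\Z_{>0}^n$, and its coefficients in the binomial basis all generate the same subgroup of $\Q$. Thus Theorems~\ref{ThPos} and~\ref{ThInt} together give~\eqref{main}.

\subsection{Todd-integral series}

\begin{definition}
A power series over $\Q$, or over $\Q[z]$ with $z$ of degree zero, is \emph{Todd-integral} if for every prime $p$ all its numerical coefficients in degree $l$ have $p$-adic valuation at least $-l/(p-1)$.
\end{definition}

These series form a ring. It is stable under substitution of linear forms with coefficients in $\Z[z]$. It contains $e^a$ and $\sigma(a)$, since $v_p((l+1)!)\le l/(p-1)$. Hence for every positive integer $m$ it contains
\begin{equation}\label{Sint}
S(um)^{m-1}=e^{-u\binom m2}\sigma(um)^{m-1}.
\end{equation}

\begin{lemma}\label{Lgraph}
Let $\theta_0=0$. For every $L\ge0$ the series
\[
I_L(a)=\int_{[0,1]^L}\exp\Bigl(\sum_{0\le i\ne j\le L}a_{ij}\{\theta_i-\theta_j\}\Bigr)\,d\theta_1\cdots d\theta_L
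\]
in the variables $a_{ij}$ is Todd-integral.
\end{lemma}

\begin{proof}
We use induction on $L$, starting from $I_0=1$. Since $\{-t\}=1-\{t\}$ almost everywhere, we may assume that $a_{jL}=0$ for all $j$.

As a function of $\theta_L\in\mathbb R/\Z$, the integrand is piecewise exponential with logarithmic derivative $\sum_ja_{Lj}$. At $\theta_L=\theta_j$ it jumps from $e^{a_{Lj}}\Phi_j$ to $\Phi_j$, where $\Phi_j$ is its value at that point. Integrating its derivative over the circle, we obtain
\[
\Bigl(\sum_{j<L}a_{Lj}\Bigr)I_L=\sum_{j<L}a_{Lj}\,\sigma(a_{Lj})\int\Phi_j\,d\theta_1\cdots d\theta_{L-1}.
\]
Each integral on the right is $I_{L-1}$ evaluated at integer linear forms. So the coefficients of the right hand side in degree $l+1$ have valuation at least $-l/(p-1)$. By Gauss's lemma, division by the primitive polynomial $\sum_ja_{Lj}$ preserves this bound.
\end{proof}

\subsection{Integrality}

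\begin{proposition}\label{Print}
For $n\ge3$ and $\mu\in\Z_{>0}^n$, the number $T_gP_{g,n}(\mu)$ is an integer.
\end{proposition}

\begin{proof}
We first claim that for $n\ge2$ and fixed positive integers $\mu_2,\dots,\mu_n$ there is a Todd-integral series $G\in\Q[z][[u]]$ such that
\begin{equation}\label{G}
Q(z,\mu_2,\dots,\mu_n)=S(uz)^{z-1}\,G
\end{equation}
for all positive integers $z$.

Argue by induction on $n$, applying~\eqref{rec} with $m=\mu_n$. The factor $m^{|\pi|-1}$ is an integer, because $\pi$ is non-empty. The integral is Todd-integral by Lemma~\ref{Lgraph}, and so are $e^{u\binom m2}$ and the factors $\sigma(u|\mu_B|)$. For the block containing $z$, the series $|\mu_B|Q(\mu_B)$ is $S(uz)^{z-1}$ times a Todd-integral series, by~\eqref{small} or by the induction hypothesis. For the other blocks it is Todd-integral, by the same argument and~\eqref{Sint}. This proves the claim.

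Now let $n\ge3$. By polynomiality, both sides of~\eqref{G} lie in $\Q[z][[u]]$, and the left hand side is divisible by $d=z+\mu_2+\dots+\mu_n$. The series $S(uz)^{z-1}$ is invertible in this ring, so $d$ divides $G$. By Gauss's lemma, $G/d$ is Todd-integral. Hence, by~\eqref{Sint},
\[
\sum_gP_{g,n}(z,\mu_2,\dots,\mu_n)\,u^{2g}=S(uz)^{z-1}\,G/d
\]
is Todd-integral for every positive integer $z$. Valuations of rational numbers are integers, so $v_p(P_{g,n}(\mu))\ge-\lfloor2g/(p-1)\rfloor$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{ThInt}]
Let $R(l)=[a^{2g}]S(a)^l$. The string equation applied to~\eqref{elsv} gives $P_{g,n+1}(\mu,0)=|\mu|P_{g,n}(\mu)$. Together with~\eqref{small} this yields the polynomial identities
\begin{align}
P_{g,n}(z,0,\dots,0)&=z^{2g+n-3}\,R(z-1),\label{val1}\\
P_{g,n}(z,1,0,\dots,0)&=(z+1)^{n-3}z^{2g}\,R(z+1).\label{val2}
\end{align}
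Fix a prime $p$ and put $\kappa=\lfloor2g/(p-1)\rfloor$. In view of Proposition~\ref{Print}, it is enough to find a value of $P_{g,n}$ on $\Z^n$ with valuation at most $-\kappa$.

Let $p=2$. The $g$-th difference of $l\mapsto R(2l)$ at zero equals $[a^{2g}](S^2-1)^g=12^{-g}$. So $v_2(R(2l))\le-2g$ for some $l$, and we use~\eqref{val1} with $z=2l+1$.

Let $p$ be odd, and put $l=-2g-1-\kappa$. For $y=aS(a)$ we have
\[
\frac{da}{dy}=(1+y^2/4)^{-1/2}=\sum_j\gamma_jy^{2j},\qquad \gamma_j=\frac{(-1)^j}{16^j}\binom{2j}j .
\]
Changing the variable in the residue that defines $R(l)$, we get
\[
R(l)=[y^{2g}]\Bigl(\frac ay\Bigr)^{\kappa}\frac{da}{dy}
=\sum_{j_0+\dots+j_\kappa=g}\gamma_{j_0}\prod_{i=1}^\kappa\frac{\gamma_{j_i}}{2j_i+1}.
\]
All $\gamma_j$ are $p$-integral, and they are units for $2j<p$. So the term with $j_1=\dots=j_\kappa=(p-1)/2$ has valuation $-\kappa$.

Every other term has larger valuation. Indeed, let $e_i=v_p(2j_i+1)$ and suppose that $e_1+\dots+e_\kappa\ge\kappa$. We always have $2j_i\ge e_i(p-1)$. If $e_i\ge1$ and $2j_i+1\ne p$, then even $2j_i\ge(e_i+1)(p-1)$, which contradicts $2g<(\kappa+1)(p-1)$. Thus each $e_i$ is at most $1$, and then $2j_i+1=p$ for all $i\ge1$.

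Hence $v_p(R(l))=-\kappa$. If $p\nmid l+1$, we use~\eqref{val1} with $z=l+1$. Otherwise we use~\eqref{val2} with $z=l-1\equiv-2\pmod p$.
\end{proof}

\begin{remark}
The hypotheses of the two theorems are needed: $P_{1,1}(0)=-1/24$ is negative, and $P_{1,2}(1,1)=1/24$ does not lie in $T_1^{-1}\Z$.

The origin of the binomial basis cannot be moved from $0$ to $-1$ either. Let $g\ge1$ and $2g-2+n\ge2$. If $P_{g,n}$ were a non-negative combination of the products $\prod_i\binom{\mu_i+1}{k_i}$, we would have
\[
0\le P_{g,n}(-1,0,\dots,0)\le P_{g,n}(0,\dots,0)=0.
\]
But by~\eqref{val1}, which holds for all $n\ge1$, the middle value is $\pm(2g-1)B_{2g}/(2g)!\ne0$, where $B_{2g}$ is the Bernoulli number.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{A new family of weighted double Hurwitz numbers and a new ELSV-type formula with $\Omega$-classes}, arXiv:2605.00584.

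\bibitem{BDKLM} G.~Borot, N.~Do, M.~Karev, D.~Lewa\'nski, E.~Moskovsky, \emph{Double Hurwitz numbers: polynomiality, topological recursion and intersection theory}, Math. Ann. 387 (2023).

\bibitem{BDKS} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{Topological recursion for Kadomtsev-Petviashvili tau functions of hypergeometric type}, J. Lond. Math. Soc. 109 (2024).

\bibitem{DKOSS} P.~Dunin-Barkowski, M.~Kazarian, N.~Orantin, S.~Shadrin, L.~Spitz, \emph{Polynomiality of Hurwitz numbers, Bouchard-Mari\~no conjecture, and a new proof of the ELSV formula}, Adv. Math. 279 (2015).

\bibitem{DLPS} P.~Dunin-Barkowski, D.~Lewa\'nski, A.~Popolitov, S.~Shadrin, \emph{Polynomiality of orbifold Hurwitz numbers, spectral curve, and a new proof of the Johnson-Pandharipande-Tseng formula}, J. Lond. Math. Soc. 92 (2015).

\bibitem{ELSV} T.~Ekedahl, S.~Lando, M.~Shapiro, A.~Vainshtein, \emph{Hurwitz numbers and intersections on moduli spaces of curves}, Invent. Math. 146 (2001).

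\bibitem{EL} B.~Eynard, D.~Lewa\'nski, \emph{A natural basis for intersection numbers}, arXiv:2108.00226.

\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GJV} I.~P.~Goulden, D.~M.~Jackson, A.~Vainshtein, \emph{The number of ramified coverings of the sphere by the torus and surfaces of higher genera}, Ann. Comb. 4 (2000).

\bibitem{Hol} D.~Holmes, \emph{Denominators of Hodge integrals and Minkowski numbers}, arXiv:2610.30274.

\bibitem{JPT} P.~Johnson, R.~Pandharipande, H.-H.~Tseng, \emph{Abelian Hurwitz-Hodge integrals}, Michigan Math. J. 60 (2011).

\bibitem{KL} M.~Kazarian, S.~Lando, \emph{An algebro-geometric proof of Witten's conjecture}, J. Amer. Math. Soc. 20 (2007).

\bibitem{Keel} S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. 149 (1999).

\bibitem{KLPS} R.~Kramer, D.~Lewa\'nski, A.~Popolitov, S.~Shadrin, \emph{Towards an orbifold generalization of Zvonkine's $r$-ELSV formula}, Trans. Amer. Math. Soc. 372 (2019).

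\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{LX} K.~Liu, H.~Xu, \emph{Balancing tautological intersection numbers}, arXiv:2610.39462.

\bibitem{Ok} A.~Okounkov, \emph{Toda equations for Hurwitz numbers}, Math. Res. Lett. 7 (2000).

\bibitem{SSV} B.~Shapiro, M.~Shapiro, A.~Vainshtein, \emph{Ramified coverings of $S^2$ with one degenerate branching point and enumeration of edge-ordered graphs}, Amer. Math. Soc. Transl. Ser.~2, 180 (1997).

\bibitem{Tak} K.~Takasaki, \emph{Hurwitz numbers and integrable hierarchy of Volterra type}, arXiv:1807.00085.

\bibitem{Vis} A.~Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. 97 (1989).

\bibitem{WY} C.~Wang, C.~Yang, \emph{Quasi-polynomiality and $N$-point functions of single connected leaky completed Hurwitz numbers}, arXiv:2608.27109.

\end{thebibliography}

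\end{document}
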